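\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examplex}[theorem]{Example}
\newenvironment{example}{\pushQED{\qed}\examplex}{\popQED\endexamplex}

\title{Bases for Twisted Cohomology and Reduction Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Matsubara-Heo and Telen proved that a basis for the functions on the critical points of a likelihood function, chosen independently of the exponents, is also a basis for twisted cohomology. Its size is the signed Euler characteristic. We give an elementary, self-contained proof. Linear independence follows by taking leading forms. Spanning follows by counting eigenspaces in characteristic $p$. We use no resolution of singularities, sheaf cohomology, comparison theorem or $D$-module theory.
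\end{abstract}

\section{Introduction}

Linear relations among Euler integrals, such as Feynman integrals, are governed by the twisted cohomology of a very affine variety. Let $f_1,\ldots,f_\ell\in\C[x_1^{\pm1},\ldots,x_n^{\pm1}]$ be nonzero, with $n\geq 1$. The variety and the twist are
\[
X\,=\,(\C^*)^n\setminus V(f_1\cdots f_\ell),\qquad
\omega\,=\,\dlog\big(f_1^{-s_1}\cdots f_\ell^{-s_\ell}x_1^{\nu_1}\cdots x_n^{\nu_n}\big).
\]
We treat the exponents as variables and work over $K=\C(s,\nu)$. A function $g\in\OO(X_K)$ is identified with the $n$-form $g\,\frac{{\rm d}x_1}{x_1}\wedge\cdots\wedge\frac{{\rm d}x_n}{x_n}$. This defines two subspaces of $\OO(X_K)$:
\[
V_K\,=\,({\rm d}+\omega\wedge)\,\Omega^{n-1}(X_K),\qquad I_K\,=\,\omega\wedge\Omega^{n-1}(X_K).
\]
The quotient $\OO(X_K)/V_K$ is the \emph{twisted cohomology} $H^n(X_K,\omega)$. The \emph{likelihood ideal} $I_K$ defines the critical points $\omega=0$. We write $\chi=|\chi(X)|$, where $\chi(X)$ is the topological Euler characteristic. Our subject is the following theorem of Matsubara-Heo and Telen.

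\begin{theorem}[{\cite[Theorem 1.2]{MT}}]\label{thm:main}
We have $\dim_K\OO(X_K)/V_K=\dim_K\OO(X_K)/I_K=\chi$. Any functions $\beta_1,\ldots,\beta_\chi\in\OO(X)$ which form a $K$-basis modulo $I_K$ also form a $K$-basis modulo~$V_K$.
\end{theorem}

The $\beta_i$ do not involve $s,\nu$, and they are called a \emph{constant basis}. The proof in \cite{MT} starts from a normal crossing compactification of $X$. It uses logarithmic de Rham complexes, Serre vanishing and a spectral sequence to build a free $K[\![\delta]\!]$-module which interpolates between the two quotients. The dimension of its special fiber comes from Huh's theorem \cite[Theorem 1]{Huh}. Other proofs that twisted cohomology has dimension $\chi$ rely on holonomic $D$-modules or on the Grothendieck--Deligne comparison theorem \cite{AFST,BBKP,LS}.

We assume neither dimension formula. Instead, we compare the two quotients directly. Set $r=\dim_K\OO(X_K)/I_K$. For a suitable finite field $\F$ and $E=\F(s,\nu)$, we show that
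\begin{equation}\label{eq:chain}
r\,\leq\,\dim_K H^n(X_K,\omega)\,\leq\,\dim_E H^n(X_E,\omega)\,\leq\,r .
\end{equation}
The first inequality holds because the leading form in $s,\nu$ of a relation modulo $V_K$ is a relation modulo $I_K$. The second holds because all relations are determined by finitely many matrices, which can be reduced modulo $p$. For the third, $H^n(X_E,\omega)$ is one of $p^n$ eigenspaces of equal size in a space of dimension at most $p^nr$. This proves the statement about bases by algebra alone. The equality $r=\chi$ then follows from the Poincar\'e--Hopf theorem.

The ingredients have precedents. Leading forms are a polynomial version of the degeneration in \cite{MT}, and the matrices above are the contiguity matrices of that paper. Finiteness is proved by Bernstein's counting argument \cite{Ber}. Ogus and Vologodsky \cite{OV} compared twisted de Rham and Koszul complexes by reduction modulo $p$ in their proof of the Barannikov--Kontsevich theorem, see also \cite{ACH}. There the twist is exact and properness is assumed. Our Lemma \ref{lem:pcurv} is the classical formula for the $p$-curvature \cite{Katz} in rank one, and Lemma \ref{lem:charp} is a concrete form of Cartier's isomorphism. These two tools are applied to likelihood functions of arrangements in \cite{TV,VV}. What we contribute is the route \eqref{eq:chain} to Theorem \ref{thm:main}, with a short direct proof of each step.

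Section \ref{sec:2} proves the first inequality in \eqref{eq:chain}, and Section \ref{sec:3} proves the other two. Section \ref{sec:4} shows that $r=\chi$ and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:5} is a supplement. It recovers the two companion results \cite[Theorems 1.1 and 1.3]{MT}, which concern difference operators and complex exponents.

\section{Leading forms}\label{sec:2}

Put $m=\ell+n$, $u=(s,\nu)$ and $z=(f_1^{-1},\ldots,f_\ell^{-1},x_1,\ldots,x_n)$, so that $\omega=\sum_{k=1}^m u_k\dlog z_k$. For a ring $A$ over which the $f_i$ are defined, let $\OO(X_A)=A[x_1^{\pm1},\ldots,x_n^{\pm1}]_{f_1\cdots f_\ell}$. This is spanned over $A$ by the monomials $z^a$, $a\in\Z^m$. With $\theta_j=x_j\frac{\partial}{\partial x_j}$ and $\lambda_{jk}=\theta_j(z_k)/z_k$, we set
\[
w_j\,=\,\sum_{k=1}^m u_k\lambda_{jk}\,=\,\nu_j-\sum_{i=1}^\ell s_i\frac{\theta_j f_i}{f_i},\qquad
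\nabla_j\,=\,\theta_j+w_j,\qquad j=1,\ldots,n.
\]
If $A$ contains the $u_k$, then the $\nabla_j$ are $A$-linear operators on $\OO(X_A)$. They commute, because ${\rm d}\omega=0$. In these coordinates, the two subspaces from the introduction are the case $A=K$ of
\[
V_A\,=\,\sum_{j=1}^n\nabla_j\,\OO(X_A),\qquad I_A\,=\,\sum_{j=1}^n w_j\,\OO(X_A).
\]
We write $\nabla_j(u)$ to display the exponents. The product rule gives
\begin{equation}\label{eq:shift}
\nabla_j(u)\,(z^ag)\,=\,z^a\,\nabla_j(u+a)\,g\qquad\text{for }a\in\Z^m.
\end{equation}

\begin{proposition}\label{prop:indep}
Functions in $\OO(X)$ which are $K$-linearly independent modulo $I_K$ are $K$-linearly independent modulo $V_K$.
\end{proposition}

The proof rests on division with remainder. Let $P=\C[u]$ and $B=\OO(X)[s]$. We grade $\OO(X_P)=\OO(X)[u]$ by the degree in $u$. The \emph{leading form} $\ini(h)$ of a nonzero element $h$ is its homogeneous part of highest degree.

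\begin{lemma}\label{lem:lead}
We have $\OO(X_P)=B+V_P$, and $\ini(h)\in I_P$ for every nonzero $h\in V_P$.
\end{lemma}

\begin{proof}
Since $w_j-\nu_j\in B$, the ring $\OO(X_P)$ is a polynomial ring over $B$ in the linear forms $w_1,\ldots,w_n$. For nonzero $g\in B$ and $\alpha\in\mathbb{N}^n$ we have $\ini(\nabla^\alpha g)=w^\alpha\ini(g)$. By induction on the degree, each element of $\OO(X_P)$ is therefore a finite sum $\sum_\alpha\nabla^\alpha g_\alpha$ with $g_\alpha\in B$. This proves the first claim. As the $\nabla_j$ commute, each $h\in V_P$ is such a sum with $g_0=0$. The leading forms $w^\alpha\ini(g_\alpha)$ of the nonzero summands cannot cancel, because the $w^\alpha$ are independent over $B$. Hence $\ini(h)$ is a sum of some of them, and it lies in $I_P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
Consider a nontrivial relation modulo $V_K$ among functions $\beta_i\in\OO(X)$. After clearing denominators it reads $h=\sum_iq_i\beta_i\in V_P$, with $q_i\in P$. Let $d$ be the largest degree of a $q_i$, and let $q_i^{(d)}$ be the part of $q_i$ of degree $d$. Then $\sum_iq_i^{(d)}\beta_i$ is either zero or $\ini(h)$. By Lemma \ref{lem:lead}, this is a nontrivial relation modulo $I_K$.
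\end{proof}

We also need a crude upper bound, which comes from counting monomials.

\begin{lemma}\label{lem:finite}
The $K$-vector space $\OO(X_K)/V_K$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $B_d\subset B$ be the $\C$-span of all products of at most $d$ of the generators $s_i,z_k^{\pm1}$. Since $B$ has Krull dimension $m$, there is a constant $C$ with $\dim_\C B_d\leq Cd^m$ for all $d\geq1$. Modulo $V_K$ we have $\nu_jg\equiv(\nu_j-\nabla_j)g$. The operator $\nu_j-\nabla_j$ does not involve $\nu$. By the product rule it maps $B_d$ into $B_{d+\kappa}$, for some $\kappa\geq1$ independent of $d$ and $j$. Thus $u_kB_d\subset B_{d+\kappa}+V_K$ for all $k$.

Suppose that $g_1,\ldots,g_N\in B_{d_0}$ are $K$-linearly independent modulo $V_K$. The elements $u^\alpha g_i$ with $|\alpha|\leq d$ are then $\C$-linearly independent modulo $V_K$, and they lie in $B_{d_0+\kappa d}+V_K$. Hence $N\binom{d+m}{m}\leq C(d_0+\kappa d)^m$. Letting $d\to\infty$ gives $N\leq C\kappa^m m!$. This proves the lemma, as $B$ spans $\OO(X_K)$ over $K$.
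\end{proof}

Since $\OO(X)$ spans $\OO(X_K)$, Proposition \ref{prop:indep} and Lemma \ref{lem:finite} show that $r$ is finite and that $\OO(X_K)/I_K$ has a constant basis.

\begin{example}[$n=\ell=1$]\label{ex:cubic}
Let $f=1-x^3$, the running example of \cite{MT}. The element $\nabla_1f=\nu-(\nu-3s+3)x^3$ of $V_P$ has leading form $\nu-(\nu-3s)x^3=fw_1$. This generates $I_K$. Hence $r=3$, and $1,x,x^2$ are independent in cohomology.
\end{example}

\section{Reduction modulo \texorpdfstring{$p$}{p}}\label{sec:3}

This section sharpens Lemma \ref{lem:finite} to the following bound.

\begin{theorem}\label{thm:upper}
We have $\dim_K\OO(X_K)/V_K\leq r$.
\end{theorem}

We first prove its analog in positive characteristic. In the next two lemmas, the $f_i$ have coefficients in a finite field $\F$ of characteristic $p$, and $E=\F(u)$. Any element of $\OO(X_\F)$ is a Laurent polynomial divided by a power of $(f_1\cdots f_\ell)^p$. So $\OO(X_E)$ is spanned over $E$ by
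\begin{equation}\label{eq:span}
x^bh^p,\qquad b\in\{0,\ldots,p-1\}^n,\quad h\in\OO(X_\F).
\end{equation}

\begin{lemma}\label{lem:pcurv}
On $\OO(X_E)$, the operator $\nabla_j^p-\nabla_j$ is multiplication by $\psi_j=\sum_k(u_k^p-u_k)\lambda_{jk}^p$.
\end{lemma}

\begin{proof}
The elements \eqref{eq:span} are eigenvectors of $\theta_j$ with eigenvalue $b_j\in\F_p$, so $\theta_j^p=\theta_j$. For $a\in\Z^m$, Equation \eqref{eq:shift} gives $\nabla_j(a)=z^{-a}\circ\theta_j\circ z^a$, and hence $\nabla_j(a)^p=\nabla_j(a)$. For $g\in\OO(X_\F)$, it follows that $(\nabla_j^p-\nabla_j-\psi_j)g$ is a polynomial in $u$ which vanishes on $\F_p^m$. Its degree is at most $p$, and its part of degree $p$ is $(w_j^p-\sum_ku_k^p\lambda_{jk}^p)g=0$. A polynomial of degree less than $p$ which vanishes on $\F_p^m$ is zero. The lemma follows by $E$-linearity.
\end{proof}

\begin{lemma}\label{lem:charp}
If $\beta_1,\ldots,\beta_r\in\OO(X_\F)$ span $\OO(X_E)/I_E$, then $\dim_E\OO(X_E)/V_E\leq r$.
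\end{lemma}

\begin{proof}
Consider the ring $M=\OO(X_E)/\langle\psi_1,\ldots,\psi_n\rangle$. The elements $u_k^p-u_k$ are algebraically independent over $\F$. Hence there is a ring endomorphism $\Phi$ of $\OO(X_E)$ with $\Phi(u_k)=u_k^p-u_k$ and $\Phi(h)=h^p$ for $h\in\OO(X_\F)$. It maps $E$ into $E$, and $w_j$ to $\psi_j$. Applying $\Phi$ to $h\in\sum_iE\beta_i+I_E$ gives $h^p\in\sum_iE\beta_i^p+\langle\psi_1,\ldots,\psi_n\rangle$. By \eqref{eq:span}, the elements $x^b\beta_i^p$ span $M$. Thus $\dim_EM\leq p^nr$.

By Lemma \ref{lem:pcurv}, the ideal $\langle\psi_1,\ldots,\psi_n\rangle$ equals $\sum_j(\nabla_j^p-\nabla_j)\OO(X_E)$. It is therefore contained in $V_E$ and stable under the $\nabla_j$. On $M$, the $\nabla_j$ commute and satisfy $\nabla_j^p=\nabla_j$. So they are simultaneously diagonalizable:
\[
M\,=\,\bigoplus_{b\in\F_p^n}M_b,\qquad\text{where $\nabla_j$ acts on $M_b$ as the scalar $b_j$.}
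\]
By \eqref{eq:shift}, multiplication by the unit $x_j$ is a bijection $M_b\to M_{b+e_j}$. All $p^n$ summands thus have the same dimension, which is at most $r$. Finally, $\OO(X_E)/V_E=M/\sum_j\nabla_jM\simeq M_0$.
\end{proof}

To return to characteristic zero, we must reduce the expansions of infinitely many monomials modulo a single prime. Shifting the exponents makes this possible.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:finite}, finitely many monomials $z^{a_1},\ldots,z^{a_N}$ form a basis modulo $V_K$. Let $c:\OO(X_K)\to K^N$ send a function to its row vector of coordinates in this basis. Below, $e$ ranges over the vectors $\pm e_1,\ldots,\pm e_m\in\Z^m$. By \eqref{eq:shift}, the map $g(u)\mapsto z^eg(u+e)$ commutes with the $\nabla_j$, so it preserves $V_K$. Applying it to the expansion of $z^a$, we find
\begin{equation}\label{eq:rec}
c(z^{a+e})(u)\,=\,c(z^a)(u+e)\cdot C_e(u),
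\end{equation}
where the \emph{contiguity matrix} $C_e$ has rows $c(z^{a_1+e}),\ldots,c(z^{a_N+e})$. Next, fix a constant basis $\beta_1,\ldots,\beta_r$ of $\OO(X_K)/I_K$. For $g=1$ and for each product $g=z^e\beta_{i'}$, choose an expression
\begin{equation}\label{eq:mult}
g\,=\,\sum_{i=1}^r\gamma_i\beta_i+\sum_{j=1}^nw_j\sum_a\gamma_{j,a}z^a,\qquad\gamma_i,\gamma_{j,a}\in K.
\end{equation}

Only finitely many elements of $K$ occur in $c(1)$, in the matrices $C_e$, and in \eqref{eq:mult}. Write each as a fraction whose denominator has some coefficient equal to $1$. Choose a finitely generated subring $S\subset\C$ such that all these numerators and denominators lie in $S[u]$, the nonzero coefficients of the $f_i$ are units of $S$, and $\beta_i\in\OO(X_S)$. Let $\mathfrak m\subset S$ be a maximal ideal. The field $\F=S/\mathfrak m$ is finitely generated as a ring, and hence finite. Let $\Lambda\subset K$ be the localization of $S[u]$ at the prime ideal $\mathfrak mS[u]$. It contains our finitely many fractions, it is stable under $u\mapsto u+e$, and its residue field is $E=\F(u)$.

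By \eqref{eq:rec} and induction, $c(z^a)\in\Lambda^N$ for all $a\in\Z^m$. So $c$ restricts to a $\Lambda$-linear map $\OO(X_\Lambda)\to\Lambda^N$ which vanishes on $V_\Lambda$. It is surjective, because $c(z^{a_i})=e_i$. Tensoring with $E$ gives a surjection $\OO(X_E)/V_E\to E^N$. The identities \eqref{eq:mult} also reduce to $E$. They show that the span of the $\beta_i$ in $\OO(X_E)/I_E$ contains $1$ and is stable under all $z_k^{\pm1}$. Hence the $\beta_i$ span this quotient, and Lemma \ref{lem:charp} gives $N\leq\dim_E\OO(X_E)/V_E\leq r$.
\end{proof}

\begin{example}
For $f=1-x^3$ as in Example \ref{ex:cubic}, we compute
\[
f^p\psi_1\,=\,(\nu^p-\nu)-\big((\nu^p-\nu)-3(s^p-s)\big)\,x^{3p}.
\]
The ring $M$ has dimension $3p$, and $\nabla_1$ splits it into $p$ eigenspaces of dimension three.
\end{example}

\section{Critical points and the Euler characteristic}\label{sec:4}

It remains to identify the number $r$.

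\begin{theorem}[{\cite{FK}, \cite[Theorem 1]{Huh}}]\label{thm:huh}
We have $r=(-1)^n\chi(X)$.
\end{theorem}

This is quoted in \cite{MT}. We include a proof, so that our argument does not depend on resolution of singularities even indirectly. We use purely imaginary exponents, an idea taken from the circle-valued Morse theory in \cite{KP,LMW}. Two textbook facts are needed.
\begin{itemize}
\item \emph{Curve selection} \cite[Proposition 8.1.13]{BCR}. Each point in the closure of a semialgebraic set $\Sigma$ is the point $\gamma(0)$ of a real analytic arc $\gamma$ with $\gamma(t)\in\Sigma$ for small $t>0$.
\item \emph{Poincar\'e--Hopf} \cite[\S6]{Mil}. If a vector field on a compact manifold $Y$ has isolated zeros and points outward along $\partial Y$, then its indices add up to $\chi(Y)$.
\end{itemize}
The map $z$ embeds $X$ as a closed subvariety of $(\C^*)^m$. Hence $\rho=\sum_k\log(|z_k|+|z_k|^{-1})$ is a proper, positive function on $X$. Fix $y\in\mathbb{R}^m$ and define, for $\tau\in[0,1]$,
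\[
\eta_\tau\,=\,\sum_{k=1}^m\left((1-\tau)\sqrt{-1}\,y_k+\tau\,\frac{|z_k|^2-1}{|z_k|^2+1}\right)\dlog z_k.
\]
Then $\eta_0$ is the form $\omega$ with exponents $\sqrt{-1}\,y$, and $\re\eta_1={\rm d}\rho$. Since $\eta_\tau$ is $\C$-linear on each tangent space, it has the same zeros as $\re\eta_\tau$.

\begin{lemma}\label{lem:compact}
If $y_1,\ldots,y_m$ are linearly independent over $\Q$, then the set $\Sigma$ of pairs $(\tau,x)\in[0,1]\times X$ with $\eta_\tau(x)=0$ is compact.
\end{lemma}

\begin{proof}
The set $\Sigma$ is semialgebraic and closed in $[0,1]\times(\C^*)^m$. If it is not compact, its closure in $[0,1]\times(\mathbb{P}^1)^m$ contains a point with some $z_k\in\{0,\infty\}$. Curve selection gives an arc $(\tau(t),x(t))$ in $\Sigma$ which tends to this point as $t\to0$. Along the arc, $z_k$ is a convergent Laurent series in $t$ of some order $v_k\in\Z$, and $v\neq0$. We have $t\,z_k'/z_k\to v_k$. The fraction in the definition of $\eta_\tau$ is bounded. It tends to $-1$ if $v_k>0$, and to $1$ if $v_k<0$. Evaluating $\eta_{\tau(t)}$ on the vector $t\,x'(t)$ and letting $t\to0$, we obtain
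\[
(1-\tau(0))\sqrt{-1}\,\sum_ky_kv_k\,-\,\tau(0)\sum_k|v_k|\,=\,0.
\]
The real part gives $\tau(0)=0$. The imaginary part then gives $\sum_ky_kv_k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:huh}]
The equations $w_1=\cdots=w_n=0$ can be solved for $\nu$. They define a smooth irreducible variety $Z\subset X\times\C^m$, isomorphic to $X\times\C^\ell$. The generic fiber of $Z\to\C^m$ has coordinate ring $\OO(X_K)/I_K$. By generic smoothness, for $u$ in a dense Zariski open set the fiber consists of $r$ reduced points. Choose $y$ as in Lemma \ref{lem:compact} with $\sqrt{-1}\,y$ in this open set. Then $\eta_0$ has $r$ zeros, all nondegenerate. Near each of them, $\re\eta_0$ is the differential of the real part of a holomorphic Morse function. That real part has Morse index $n$, so the zero has index $(-1)^n$.

Let $\Sigma'\subset X$ be the compact projection of $\Sigma$. Take $\rho_0$ such that $\rho<\rho_0$ on $\Sigma'$. The proper function $\rho$ has no critical points outside $\Sigma'$. So $Y=\{\rho\leq\rho_0\}$ is a compact manifold with boundary, and a deformation retract of $X$. Choose a smooth function $\tau:Y\to[0,1]$ which is $0$ near $\Sigma'$ and $1$ near $\partial Y$. The form $x\mapsto\re\eta_{\tau(x)}(x)$ equals $\re\eta_0$ near $\Sigma'$, has no zeros outside $\Sigma'$, and equals ${\rm d}\rho$ near $\partial Y$. A Riemannian metric turns it into a vector field which points outward along $\partial Y$. Poincar\'e--Hopf gives $\chi(X)=\chi(Y)=(-1)^nr$.
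\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Constant bases of $\OO(X_K)/I_K$ exist, and they have $r$ elements. Any such basis is independent modulo $V_K$ by Proposition \ref{prop:indep}. By Theorem \ref{thm:upper}, it is a basis of $\OO(X_K)/V_K$. Both quotients thus have dimension $r$, and $r=\chi$ by Theorem \ref{thm:huh}.
\end{proof}

\section{Difference operators and complex exponents}\label{sec:5}

We now derive the other two theorems from the introduction of \cite{MT}. They are proved there using $D$-modules, and using Lefschetz thimbles with the intersection pairing, respectively.

\subsection{Difference operators}

Let $R=\bigoplus_{a\in\Z^m}K\sigma^a$ be the ring of difference operators in $\sigma=(\sigma_s,\sigma_\nu)$, with $\sigma^aq(u)=q(u+a)\sigma^a$ for $q\in K$. It acts on $\OO(X_K)$ by $\sigma^a\bullet g(u)=z^ag(u+a)$. By \eqref{eq:shift}, this action commutes with the $\nabla_j$.

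\begin{theorem}[{\cite[Theorems 1.1 and 2.4]{MT}}]
The assignment $\sigma^a\mapsto z^a$ induces an isomorphism of left $R$-modules $R/J\simeq\OO(X_K)/V_K$. Here $J$ is the left ideal generated by
\[
1-\sigma_{s_i}f_i(\sigma_\nu)\quad(1\leq i\leq\ell),\qquad
\sigma_{\nu_j}^{-1}\nu_j-\sum_{i=1}^\ell s_i\sigma_{s_i}\frac{\partial f_i}{\partial x_j}(\sigma_\nu)\quad(1\leq j\leq n).
\]
\end{theorem}

\begin{proof}
The $R$-linear map $R\to\OO(X_K)$, $D\mapsto D\bullet1$, is the $K$-linear extension of the ring surjection $\C[\sigma^{\pm1}]\to\OO(X)$, $\sigma\mapsto z$. So it is onto, and the first $\ell$ operators generate its kernel. The other $n$ operators map to $\sigma_{\nu_j}^{-1}\bullet\nabla_j1$. The submodule generated by these images is the $K$-span of all $\sigma^a\bullet\nabla_j1=\nabla_jz^a$, which is $V_K$.
\end{proof}

\subsection{Complex exponents}

Fix $u^*\in\C^m$, and let $\omega^*$, $w_j^*$ and $I^*\subset\OO(X)$ be obtained by setting $u=u^*$.

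\begin{theorem}\label{thm:complex}
Suppose that $\OO(X)/I^*$ has dimension $\chi$, with basis $\beta_1,\ldots,\beta_\chi\in\OO(X)$. If $\chi=0$, suppose also that $\omega$ has no zeros for all $u$ near $u^*$. Then the $\beta_i$ form a basis of $H^n(X,\omega^*/\delta)$ for all but countably many $\delta\in\C^*$.
\end{theorem}

This contains \cite[Theorem 1.3]{MT}. Indeed, \cite[Assumption 1]{MT} requires $\omega^*$ to have $\chi$ nondegenerate zeros. It also requires non-integer residues along all boundary components of a normal crossing compactification. If $\chi=0$, this makes $\omega^*$ a nowhere vanishing logarithmic form on a compact variety, and that property persists for nearby $u$.

Infinitely many exceptional $\delta$ do occur. Take $f=1-x$, $\beta_1=1$ and $(s,\nu)=(\sqrt2,1/2)$. For $\delta=\nu/k$ with $k=1,2,\ldots$, the form $x^{k-1}(1-x)^{-s/\delta}{\rm d}x$ has a primitive which is a polynomial times $(1-x)^{-s/\delta}$. So the class of $\beta_1$ is zero.

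The proof uses a variant of Proposition \ref{prop:indep} for exponents tending to infinity along $u^*$.

\begin{lemma}\label{lem:arc}
Let $A=\C(\!(\ve)\!)$, and let $u=u(\ve)\in A^m$ satisfy $\ve^\kappa u(\ve)=u^*+O(\ve)$ for some integer $\kappa\geq1$. Then the $\beta_i$ from Theorem \ref{thm:complex} are $A$-linearly independent modulo $V_A$.
\end{lemma}

\begin{proof}
The commuting operators $T_j=\ve^\kappa\nabla_j$ act on $\OO(X_{\C[\![\ve]\!]})$, and they reduce to $w_j^*$ modulo $\ve$. A nontrivial relation can be written as $\ve^d\sum_iq_i\beta_i=\sum_jT_jh_j$, where $h_j\in\OO(X_{\C[\![\ve]\!]})$ and the $q_i\in\C[\![\ve]\!]$ are not all divisible by $\ve$. Choose $d\geq0$ minimal. Since the $\beta_i$ are independent modulo $I^*$, we have $d>0$, and so $\sum_jw_j^*\,h_j|_{\ve=0}=0$. The $n$ functions $w_j^*$ have finitely many common zeros on the smooth $n$-fold $X$. They form a regular sequence at each of these, so their syzygies are generated by the Koszul syzygies. That is, $h_j|_{\ve=0}=\sum_lw_l^*h_{jl}$ with $h_{jl}=-h_{lj}\in\OO(X)$. Replacing $h_j$ by $h_j-\sum_lT_lh_{jl}$ preserves $\sum_jT_jh_j$ and makes every $h_j$ divisible by $\ve$. This contradicts the minimality of $d$.
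\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Assume first that $\chi>0$. A nontrivial relation $\sum_iq_i\beta_i\in V_P$ stays nontrivial under the substitution $u=u'+u^*/\ve$ for general $u'\in\C^m$. By Lemma \ref{lem:arc} there is no such relation. By Theorem \ref{thm:main}, the $\beta_i$ therefore form a basis modulo $V_K$. Let $c:\OO(X_K)\to K^\chi$ be its coordinate map.

We claim that $V_K\cap\OO(X_P)=V_P$. By Lemma \ref{lem:lead}, it suffices to exclude $qg\in V_P$ for nonzero $q\in P$ and $g\in B$. The same lemma would give $\ini(q)\ini(g)\in I_P$. But $I_P$ is prime, $I_P\cap B=0$, and $I_P\cap P=0$ because $r=\chi>0$. This proves the claim.

For a monomial $z^a$, write $c(z^a)=(q_1,\ldots,q_\chi)/q_0$, where $q_0,\ldots,q_\chi\in P$ have no common factor. By the claim,
\begin{equation}\label{eq:relation}
q_0z^a-q_1\beta_1-\cdots-q_\chi\beta_\chi\,\in\,V_P.
\end{equation}
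Note that $u^*\neq0$, as $\OO(X)/I^*$ is finite-dimensional. Suppose that $\ini(q_0)(u^*)=0$. Then $(0:u^*)$ lies in the closure of $\{q_0=0\}$ in $\mathbb{P}^m$. The points where some $q_i$ is nonzero are dense in $\{q_0=0\}$, so an algebraic curve of such points has $(0:u^*)$ in its closure. A suitably parametrized branch is an arc $u(\ve)$ as in Lemma \ref{lem:arc}. Substituting it in \eqref{eq:relation} contradicts that lemma. Hence $\ini(q_0)(u^*)\neq0$, and $q_0(u^*/\delta)$ vanishes for only finitely many $\delta$.

Discard these values of $\delta$ for every $a\in\Z^m$. For the remaining $\delta$, the relations \eqref{eq:relation} show that the $\beta_i$ span $H^n(X,\omega^*/\delta)$. Moreover, $g\mapsto c(g)(u^*/\delta)$ is a well-defined linear map $\OO(X)\to\C^\chi$ which sends $\beta_i$ to $e_i$. It vanishes on $\nabla_j(u^*/\delta)g$, because $c(\theta_jg)+\sum_ku_k\,c(\lambda_{jk}g)=0$. So the $\beta_i$ are also independent.

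Now assume that $\chi=0$. Let $W$ be the closure of the image of the map $Z\to\C^m$ from Section \ref{sec:4}. It is irreducible, and $u^*\notin W$. We show that $W$ is a linear space. There are countably many linear subspaces defined over $\Q$, so some point $u'$ of the image lies only in those which contain $W$. Write $u'=\sum_l\gamma_la_l$, with $a_l\in\Z^m$ and with $\gamma_l\in\C$ linearly independent over $\Q$. The span $U$ of the $a_l$ then contains $W$. On a component $Y\subset X$ of the fiber over $u'$, the form $\sum_l\gamma_l\dlog z^{a_l}$ vanishes. Taking residues shows that $z^{a_l}$ has no zeros or poles on the smooth projective model of any curve in $Y$. So all $z^{a_l}$ are constant on $Y$. This gives $m-\dim W\leq\dim Y\leq m-\dim U$, and hence $W=U$.

Choose a linear form $q(u)$ which vanishes on $W$ but not at $u^*$, and let $\mu_j$ be its coefficient of $\nu_j$. The element $q-\sum_j\mu_jw_j\in B$ vanishes on $Z\simeq X\times\C^\ell$, so it is zero. By \eqref{eq:shift}, we get $\sum_j\mu_j\nabla_jz^a=q(u+a)z^a$. For $u=u^*/\delta$ with $\delta$ outside a countable set, all these scalars are nonzero. Then $H^n(X,\omega^*/\delta)=0$, as required.
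\end{proof}

\end{document}
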